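\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{nonu-theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathscr P}
\newcommand{\UU}{\mathscr U}
\newcommand{\XX}{\mathscr X}
\newcommand{\YY}{\mathscr Y}
\newcommand{\TT}{\mathscr T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
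\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Local-global principles for ramified groups]{Local-global principles for ramified tori and reductive groups over arithmetic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a torus with good reduction over a semi-global field, the obstruction to the local-global principle with respect to discrete valuations is given by a double coset formula involving finitely many patches. We remove the good reduction hypothesis. In residue characteristic zero, a single finite system of patches computes the obstruction for any given torus, and indeed for any given connected linear algebraic group. In residue characteristic $p$ this holds for tame reductive groups, and for all tori up to $p$-primary torsion. We show that the $p$-primary part of the formula can fail on every model, even when the residue field is perfect.
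\end{abstract}

\maketitle

%==============================================
\section*{Introduction}
%==============================================

Let $K$ be a complete discretely valued field, with valuation ring $R$ and residue field $k$ of characteristic $p\ge 0$. Let $F$ be a {\em semi-global field} over $K$, that is, a function field in one variable with constant field $K$. For a linear algebraic group $G$ over $F$, the Tate-Shafarevich set $\Sha(F,G)$ classifies the $G$-torsors that have a point over the completion of $F$ at each discrete valuation. Patching gives access to a part of this set. To a model $\XX$ of $F$ over $R$ and a finite set $\PP$ of closed points, it attaches finitely many overfields $F_U$, $F_P$, $F_{U,P}$ and a subset $\Sha_\PP(F,G)\subseteq\Sha(F,G)$, which is a space of double cosets \cite{HHKa}. One would like to know when this subset is the whole obstruction.

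Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala and Suresh \cite{tori} proved that it is when $G$ is a torus defined over $R$, or over $\XX$. From this they deduced their formula for $\Sha(F,G)$ in terms of a flasque resolution. They went on to study reductive groups with good reduction in \cite{const}. Without good reduction, Gille and Parimala \cite{GP} showed under a tameness assumption that the obstruction for divisorial valuations is the union of the sets $\Sha_\PP(F,G)$ over all models and all $\PP$. Their model depends on the torsor, and they ask whether one model and one set $\PP$ suffice. Suresh \cite[Theorem~1.4]{Su} obtained a result of this kind for groups of inner type $A_{n-1}$ with $n$ prime to $p$.

We show that the answer is yes under their assumption, and no in general. For tori, the result is as follows (Theorem~\ref{alltori}).

\begin{nonu-theorem}
Let $T$ be any torus over a semi-global field $F$, and let $1\to S\to Q\to T\to 1$ be a flasque resolution. For a suitable normal crossings model $\XX$ and finite set $\PP$, the natural injection
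$$\left.\prod_U H^1(F_U,S)\middle\backslash\prod_{(U,P)}H^1(F_{U,P},S)\middle/\prod_P H^1(F_P,S)\right.\ \longrightarrow\ \Sha(F,T)$$
is an isomorphism if $p=0$, and has cokernel killed by a power of $p$ if $p>0$.
\end{nonu-theorem}

In particular, if $k$ is finitely generated over $\mathbb Q$ or is a local field of characteristic zero, then $\Sha(F,T)$ is finite for every $F$-torus $T$. The theorem is deduced from one about reductive groups (Corollary~\ref{tamecor}). Here and below, ``prime to $p$'' is no condition if $p=0$.

\begin{nonu-theorem}
Let $G$ be a connected reductive $F$-group with a maximal torus that splits over a Galois extension of degree prime to $p$. Then there is a normal crossings model $\XX$ such that, for every choice of $\PP$,
$$\Sha(F,G)=\Sha_\PP(F,G)\simeq\left.\prod_U G(F_U)\middle\backslash\prod_{(U,P)}G(F_{U,P})\middle/\prod_P G(F_P)\right. .$$
If $p=0$, this holds for every connected linear algebraic group over $F$.
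\end{nonu-theorem}

Any model on which $G$ has {\em tame reduction} will do (Theorem~\ref{tame}), and this includes the case of good reduction treated in \cite{tori}. The restriction at $p$ cannot be dropped from either theorem (Theorem~\ref{failure}).

\begin{nonu-theorem}
Suppose that $p>0$, that $[k:k^p]$ is finite, and that $\Pic(C)/p$ is infinite for some smooth projective geometrically connected curve $C$ over $k$. Then over every semi-global field $F$ over $K$ there is a torus $T$ such that $\Sha(F,T)\ne\Sha_\PP(F,T)$ for every normal crossings model and every $\PP$.
\end{nonu-theorem}

The hypothesis holds for $k=\F_p((s))$ and for certain perfect fields, and $K$ may have characteristic $0$ or $p$.

For tori defined over $K$, wild ramification is no obstacle if $k$ is perfect and the closed fiber is reduced: the formula then holds in full (Theorem~\ref{Ktori}). For imperfect $k$ it can fail for a $K$-torus even on a smooth model (Example~\ref{constant}). We do not settle the $p$-primary part of the formula for arbitrary tori when $k$ is finite or algebraically closed.

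The positive results follow the plan of \cite[Section~4.1]{tori}, which reduces the question to statements at closed points. We prove those statements equivariantly on a Kummer cover, by applying the Cartan decomposition twice. Passing to anisotropic groups by means of parabolic subgroups is an idea used in \cite[Section~2]{const}, and Kummer covers enter \cite{GP} through loop torsors. The counterexamples use a wildly ramified version of the multinorm tori of \cite{CPS}.

%==============================================
\section{Reminders on patching}
%==============================================

\subsection{The patching setup}\label{setup}

Fix a uniformizer $t$ of $R$. A {\em normal model} of $F$ is a normal integral scheme $\XX$, flat and projective over $R$, with function field $F$. We write $X$ for its reduced closed fiber. We call $\XX$ a {\em normal crossings model} if it is regular and $X$ is a strict normal crossings divisor. Every model is dominated by one of these, and one can arrange that $X$ and the preimage of a given divisor together have strict normal crossings \cite{Lip}.

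By a {\em patch} on a normal model we mean a closed point of $X$ or a nonempty irreducible affine open subset of $X$. For a patch $\zeta$, let $R_\zeta\subset F$ be the ring of functions regular along $\zeta$. Let $\wh R_\zeta$ be its completion at the maximal ideal if $\zeta$ is a point, and its $t$-adic completion otherwise. Put $F_\zeta=\Frac\wh R_\zeta$.

Now let $\XX$ be a normal crossings model. If $U$ is an open patch and $P\in\bar U\smallsetminus U$, the pair $(U,P)$ is a {\em branch}. Localizing and completing $\wh R_P$ at the prime defined by $\bar U$ gives a discrete valuation ring $\wh R_{U,P}$, whose fraction field $F_{U,P}$ contains $F_U$ and $F_P$. The letter $\PP$ always denotes a finite nonempty set of closed points containing the singular points of $X$, and $\UU$ is the set of components of $X\smallsetminus\PP$. The products in the formulas above run over $\UU$, over the branches, and over $\PP$.

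\begin{lemma}\label{funct}
Let $\zeta$ be a patch on a normal model $\XX$ of $F$.
\begin{enumerate}
\item Every nonzero prime of $\wh R_\zeta$ contains a nonzero element of $R_\zeta$.
\item Let $F'/F$ be finite, let $\XX'\to\XX$ be a morphism of normal models, and let $\zeta'$ be a patch on $\XX'$ that maps into $\zeta$. Then $F_\zeta$ embeds in $F'_{\zeta'}$ over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak q$ be a nonzero prime with $t\notin\mathfrak q$. The ring $\wh R_\zeta/\mathfrak q$ is $t$-adically complete, and modulo $t$ it is finite over $k$. So it is finite over $R$, and its fraction field cannot contain $F$. This proves (a). In (b), the inclusion $R_\zeta\subset R_{\zeta'}$ extends to a map of completions, which is injective by (a).
\end{proof}

\subsection{Obstructions to local-global principles}

Let $G$ be a linear algebraic group over $F$, and let $\XX$ be a normal crossings model. We consider three subsets of $H^1(F,G)$. The set $\Sha(F,G)$ consists of the classes that are trivial over the completions at all discrete valuations of $F$. The set $\Sha_\XX(F,G)$ is defined in the same way using only the codimension one points of $\XX$. The set $\Sha_\PP(F,G)$ consists of the classes that are trivial over $F_\zeta$ for all $\zeta\in\PP\cup\UU$. We use the following facts.

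\begin{itemize}
\item[(P1)] $\Sha_\PP(F,G)\subseteq\Sha(F,G)\subseteq\Sha_\XX(F,G)$ \cite[Corollary~5.9, Proposition~8.2]{HHKa}.
\item[(P2)] $\Sha_\PP(F,G)\simeq\prod G(F_U)\backslash\prod G(F_{U,P})/\prod G(F_P)$. The torsor given by $(g_{U,P})$ has points over the fields $F_U$ and $F_P$ that differ by $g_{U,P}$ over $F_{U,P}$ \cite[Corollary~3.6]{HHKa}.
\item[(P3)] A torsor that is trivial over the completion of $F$ at the generic point of an open patch $U$ is trivial over $F_V$ for some open patch $V\subseteq U$ \cite[Proposition~5.8]{HHKa}.
\item[(P4)] If $P$ is a closed point of an open patch $U$ and $V=U\smallsetminus\{P\}$, then $F_U=F_V\cap F_P$ inside $F_{V,P}$ \cite[Proposition~3.9]{HHKb}.
\item[(P5)] If $1\to S\to Q\to T\to1$ is a flasque resolution of an $F$-torus $T$, then $\Sha_\PP(F,T)\simeq\prod H^1(F_U,S)\backslash\prod H^1(F_{U,P},S)/\prod H^1(F_P,S)$ \cite[Theorem~3.1]{tori}.
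\end{itemize}

The obstruction defined by divisorial valuations lies between $\Sha(F,G)$ and $\Sha_\XX(F,G)$, so our results apply to it as well.

\begin{lemma}\label{criterion}
Assume the following two conditions.
\begin{itemize}
\item[(i)] For each closed point $P\in X$, a $G$-torsor over $F_P$ is trivial if it is trivial over the completions at all height one primes of $\wh R_P$.
\item[(ii)] For each open patch $U$ and closed point $P\in U$, we have $G(F_{V,P})=G(F_V)G(F_P)$, where $V=U\smallsetminus\{P\}$.
\end{itemize}
Then $\Sha_\PP(F,G)=\Sha(F,G)=\Sha_\XX(F,G)$ for every $\PP$.
\end{lemma}

\begin{proof}
Let $Z$ be a torsor with class in $\Sha_\XX(F,G)$. By Lemma~\ref{funct}(a) and flatness, each height one prime of $\wh R_P$ lies over a codimension one point of $\XX$. So $Z(F_P)\neq\varnothing$ for every closed point $P$, by (i).

Let $U\in\UU$. By (P3) there is a point $z_V\in Z(F_V)$ for some open $V\subseteq U$. If $P\in U\smallsetminus V$ and $z_P\in Z(F_P)$, then (ii) gives $z_P=z_Vg_Vg_P$ with $g_V\in G(F_V)$ and $g_P\in G(F_P)$. By (P4), the point $z_Vg_V=z_Pg_P^{-1}$ is defined over $F_{V\cup\{P\}}$. After finitely many such steps we have $Z(F_U)\ne\varnothing$. We conclude by (P1).
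\end{proof}

%==============================================
\section{Reductive groups over complete local rings}
%==============================================

Reductive groups have connected fibers throughout. If a finite group acts on a ring, an {\em equivariant} scheme, group scheme or torsor over that ring is one with a compatible action that respects its structure.

\begin{lemma}\label{hensel}
Let a finite group $\Delta$ act on a noetherian ring $B$ that contains an element of trace $1$. Let $J$ be a stable ideal such that $B$ is $J$-adically complete, and let $Z$ be a smooth equivariant $B$-scheme. If $Z$ is affine or $B$ is local, then $Z(B)^\Delta\to Z(B/J)^\Delta$ is surjective.
\end{lemma}

\begin{proof}
The lifts to $B/J^{m+1}$ of a fixed point over $B/J^m$ form a torsor under a $B$-module with a semilinear action of $\Delta$. The element of trace $1$ shows that $H^1(\Delta,-)$ vanishes on such modules. So there is a fixed lift, and we pass to the limit.
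\end{proof}

\begin{lemma}\label{cartan}
Let a finite group $\Delta$ act on a complete discrete valuation ring $O$ with uniformizer $\pi$. Let $H$ be an equivariant reductive $O$-group with radical torus $C$, and assume that $H_{O/\pi}$ has no proper $\Delta$-stable parabolic subgroup. Let $Z$ be an equivariant $H$-torsor, and let $z\in Z(\Frac O)$ satisfy $\sigma(z)\in zC(O)$ for all $\sigma\in\Delta$. Then $z=z_0\lambda(\pi)$ for some $z_0\in Z(O)$ and some $\Delta$-invariant cocharacter $\lambda$ of $C$.
\end{lemma}

\begin{proof}
Over the strict henselization $\tilde O$, the group $H$ is split and $Z$ is trivial. The Cartan decomposition gives $z=z_0\lambda(\pi)$, with $z_0\in Z(\tilde O)$ and $\lambda$ a cocharacter of $H_{\tilde O}$. Consider the group
$$\{h\in H(\tilde O): zh=\alpha(z)\text{ for some automorphism $\alpha$ of the torsor }Z_{\tilde O}\}.$$
It is unchanged when $z$ is multiplied by a central element. It is therefore stable under the group $\tilde\Delta$ of pairs consisting of an element of $\Delta$ and an extension of its action to $\tilde O$. On the other hand, it equals $H(\tilde O)\cap\lambda(\pi)^{-1}H(\tilde O)\lambda(\pi)$. So its image in $H(\tilde O/\pi)$ is the group of points of the parabolic subgroup defined by $\lambda$. That subgroup thus descends to a $\Delta$-stable parabolic subgroup of $H_{O/\pi}$, and must be the whole group.

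Hence $\lambda$ factors through $C$. Such a $\lambda$ is determined by $zC(O)$, because $\nu(\pi)\notin H(\tilde O)$ for every nontrivial cocharacter $\nu$ of $C$. So $\lambda$ is $\tilde\Delta$-invariant, and $\lambda$ and $z_0$ are defined over $O$.
\end{proof}

Let $A$ be a complete regular local ring of dimension two, with regular parameters $x,y$ and fraction field $E$. Let $n$ be invertible in $A$, and let $A'$ be a connected finite \'etale Galois $A$-algebra containing the $n$-th roots of unity. Put
\begin{equation}\label{kummer}
B=A'[u,v]/(u^n-x,\ v^n-y),\qquad E'=\Frac B,\qquad \Delta=\Gal(E'/E).
\end{equation}
The ring $B$ is complete, regular and local, and it contains an element of trace $1$. The group $\Delta$ multiplies $u$ and $v$ by roots of unity. Let $\wh E$ be the $x$-adic completion of $E$. Then $\wh E'=\wh E\otimes_EE'$ is the $u$-adic completion of $E'$. Its valuation ring $O$ has residue field $\Frac(B/u)$.

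\begin{prop}\label{local}
Let $H$ be an equivariant reductive $B$-group, and let $G$ be the $E$-group obtained from $H_{E'}$ by descent. Put $G_1=\ker\bigl(H(O)^\Delta\to H(O/u)\bigr)$, an open subgroup of $G(\wh E)$.
\begin{enumerate}
\item A $G$-torsor over $E$ is trivial if it is trivial over the completions at all height one primes of $A$.
\item $G(\wh E)=G_1\,G(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kappa$ be the residue field of $B$.

\smallskip
{\em Step 1. If $H_\kappa$ has no proper $\Delta$-stable parabolic subgroup, then $Z(\wh E')^\Delta=Z(E')^\Delta\, G_1$ for every equivariant $H$-torsor $Z$ over $B$.}

The scheme of parabolic subgroups of $H$ is proper, so $H_{O/u}$ has no proper stable parabolic subgroup either. Let $C$ be the radical of $H$. Connected finite \'etale covers of $B$ stay connected over $B/u$ and over $O$. So cocharacters of $C$ over these two rings are defined over $B$.

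Let $z\in Z(\wh E')^\Delta$. Lemma~\ref{cartan} over $O$ gives $z=z_1\lambda(u)$, with $z_1\in Z(O)$ and $\lambda$ an invariant cocharacter of $C$. Then $\sigma(z_1)=z_1\lambda(u/\sigma u)\in z_1C(B)$. We may therefore apply Lemma~\ref{cartan} over $B/u$ to the reduction $\bar z_1$. This gives $\bar z_1=z_2\mu(v)$, with $z_2\in Z(B/u)$ and $\mu$ an invariant cocharacter of $C$.

Put $c=\lambda(u)\mu(v)\in C(E')$. The cocycle $c_\sigma=\sigma(c)c^{-1}$ takes values in $C(B)$, so $\sigma*w=\sigma(w)c_\sigma$ defines a new equivariant structure on $Z$. The point $zc^{-1}\in Z(O)$ is fixed for this action, and so is its reduction $z_2$. By Lemma~\ref{hensel}, $z_2$ lifts to a $*$-fixed point $z_0\in Z(B)$. Then $z_0c\in Z(E')^\Delta$. Write $z=z_0cg$. The element $g$ is $\Delta$-invariant, and $zc^{-1}=z_0g$ shows that $g\in H(O)$ and $g\equiv1 \bmod u$. So $g\in G_1$.

\smallskip
In general, choose a minimal $\Delta$-stable parabolic subgroup of $H_\kappa$. By Lemma~\ref{hensel} it lifts to a stable parabolic subgroup $\Pi$ of $H$. Let $W$ be the unipotent radical of $\Pi$. Then Step 1 applies to $M=\Pi/W$. We use the same letters for the descents of these groups to $E$, and we let $W^-\subset G$ be the unipotent radical of an opposite parabolic subgroup. The $E$-groups $W$ and $W^-$ are split unipotent. Moreover, the map $G(\wh E)\to(G/\Pi)(\wh E)$ is onto, and $G(\wh E)=W(\wh E)W^-(\wh E)\Pi(\wh E)$ \cite[XXVI, \S5]{SGA3}.

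\smallskip
{\em Step 2. Proof of} (b). Let $\overline{G(E)}$ be the closure of $G(E)$ in $G(\wh E)$. This subgroup contains $W(\wh E)$ and $W^-(\wh E)$, since $W$ and $W^-$ are affine spaces over $E$. Let $q\in\Pi(\wh E)$. By Step 1, its image in $M(\wh E)$ is $mm_1$, where $m\in M(E)$ and $m_1\in M(O)^\Delta$ is trivial modulo $u$. The element $m$ lifts to $\Pi(E)$. By Lemma~\ref{hensel}, applied to the fiber of $\Pi_O\to M_O$ over $m_1$, the element $m_1$ lifts to $\Pi(\wh E)\cap G_1$. Thus $q\in W(\wh E)\Pi(E)G_1$. It follows that $G(\wh E)=\overline{G(E)}\,G_1$, which equals $G(E)G_1$ because $G_1$ is open. Taking inverses gives (b).

\smallskip
{\em Step 3. Proof of} (a). We first extend the given torsor to an equivariant $H$-torsor $Z$ over $B$. It spreads out to an equivariant torsor over $B[1/f]$ for some nonzero $f\in A$. At each height one prime $\mathfrak q$ of $A$ containing $f$, use a point over the completion to glue it to the trivial equivariant torsor over $B\otimes_A\wh{A_{\mathfrak q}}$ \cite[6.2, Example~D]{BLR}. This yields an equivariant torsor over the punctured spectrum of $B$. Torsors under a reductive group extend across closed points of a regular two-dimensional scheme \cite[Th\'eor\`eme~6.13]{CS}. The action of $\Delta$ extends too, since torsors are affine and $B$ is normal.

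By assumption, $Z$ has a fixed point over $\wh E'$, and hence so does the smooth projective scheme $Z/\Pi$. The valuative criterion, applied to $O$ and then to $B/u$, gives a fixed point of $Z/\Pi$ over $B/u$. By Lemma~\ref{hensel} it lifts to a fixed point over $B$, which defines an equivariant $\Pi$-torsor $Z_\Pi\subseteq Z$. Since $Z$ is trivial over $\wh E$ and $G(\wh E)\to(G/\Pi)(\wh E)$ is onto, the descent of $Z_\Pi$ has an $\wh E$-point. By Step 1, the descent of the $M$-torsor $Z_\Pi/W$ has an $E$-point. As $W$ is split, that point lifts to $Z_\Pi$. So the given torsor is trivial.
\end{proof}

%==============================================
\section{The case of tame reduction}
%==============================================

\subsection{Comparing the obstruction sets}

Let $\XX$ be a normal crossings model of $F$. Let $L/F$ be a finite Galois extension with group $\Gamma$, and let $\rho:\YY\to\XX$ be the normalization of $\XX$ in $L$. We say that $L$ is {\em tame on $\XX$} if $\rho$ is \'etale outside a strict normal crossings divisor containing $X$, and the inertia groups at codimension one points have order prime to $p$.

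In that case, let $P\in X$ be a closed point, and choose regular parameters $x,y$ of $A=\wh R_P$ such that the divisor is contained in $xy=0$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, each component of $\YY\times_\XX\Spec A$ is dominated by a ring of the form \eqref{kummer}. In particular, the trace $\rho_*\OO_\YY\to\OO_\XX$ is surjective.

We say that a reductive $F$-group $G$ has {\em tame reduction on $\XX$} if, for some $L$ that is tame on $\XX$, the group $G_L$ with its $\Gamma$-action extends to an equivariant reductive group over $\YY$. For example, this holds if $G$ extends to a reductive group over $\XX$, or if $G$ is a torus whose splitting field is tame on $\XX$.

Let $U$ be an open patch, $P\in U$ a closed point, and $V=U\smallsetminus\{P\}$. When $*$ is one of $V$, $P$, $(V,P)$, write $\YY\times_\XX\Spec\wh R_*=\Spec B_*$. Let $\mathcal J$ be the ideal of the reduced closed fiber of $\YY$. By excellence, $B_{V,P}$ is a product of complete discrete valuation rings, with radical $\mathcal JB_{V,P}$. The group $\Gamma$ permutes the factors transitively.

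\begin{lemma}\label{congruence}
Let $L$ be tame on $\XX$, and let $H$ be an equivariant smooth affine group scheme over $\YY$. For $m\ge1$, put $G^m_*=\ker\bigl(H(B_*)^\Gamma\to H(B_*/\mathcal J^mB_*)\bigr)$. Then $G^1_{V,P}=G^1_V\,G^1_P$.
\end{lemma}

\begin{proof}
Let $N_m$ be the $k[U]$-module of sections over $U$ of $\bigl(\rho_*(\Lie H\otimes\mathcal J^m/\mathcal J^{m+1})\bigr)^\Gamma$. Taking invariants commutes with flat base change. So by Lemma~\ref{hensel}, the three groups $G^m_*/G^{m+1}_*$ are obtained by tensoring $N_m$ over $k[U]$ with $k[V]$, with $\wh\OO_{U,P}$, and with $\Frac\wh\OO_{U,P}$. Since $U$ is affine, $k[V]+\wh\OO_{U,P}=\Frac\wh\OO_{U,P}$. Therefore $G^m_{V,P}=G^m_V\,G^{m+1}_{V,P}\,G^m_P$.

Given $g_1\in G^1_{V,P}$, write successively $g_m=a_mg_{m+1}b_m$ according to this decomposition. The products $a=a_1a_2\cdots$ and $b=\cdots b_2b_1$ converge in $G^1_V$ and $G^1_P$, and $g_1=ab$.
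\end{proof}

\begin{theorem}\label{tame}
Let $G$ be a reductive $F$-group with tame reduction on a normal crossings model $\XX$. Then $\Sha_\PP(F,G)=\Sha(F,G)=\Sha_\XX(F,G)$ for every $\PP$.
\end{theorem}

\begin{proof}
We check the conditions of Lemma~\ref{criterion}. Let $H$ be the equivariant model over $\YY$, and let $P$ be a closed point. Take $A=\wh R_P$ and $B$ as above, with $x=0$ a branch of $X$. The morphism $\Spec B\to\YY$ is equivariant with respect to a homomorphism $\Delta\to\Gamma$. So Proposition~\ref{local} applies to $H_B$, whose descent is $G_{F_P}$. Part (a) gives condition (i).

In condition (ii) we have $\wh E=F_{V,P}$, and $O$ dominates one factor of $B_{V,P}$. An element of $G_1$ is integral over that factor and trivial modulo its maximal ideal. Being $\Gamma$-invariant, it has these properties for every factor. Hence $G_1\subseteq G^1_{V,P}\subseteq G(F_V)G(F_P)$, by Lemma~\ref{congruence}. Condition (ii) now follows from Proposition~\ref{local}(b).
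\end{proof}

\subsection{Existence of a model}

The next proof is a version of the reduction of structure group to a finite subgroup from \cite{CGR}, which is also used in \cite{GP}.

\begin{prop}\label{exist}
Let $G$ be a reductive $F$-group with a maximal torus $T$ that splits over a Galois extension $L_0/F$ of degree $n$ prime to $p$. Then $G$ has tame reduction on some normal crossings model.
\end{prop}

\begin{proof}
Let $(G_0,T_0)$ be the split form of $(G,T)$ over $\Z$, and let $N$ be its automorphism group scheme. It is an extension of the automorphism group $\Theta$ of the root datum by the adjoint torus $D$, and $N(\Z)\to\Theta$ is onto \cite[XXIII, XXIV]{SGA3}. The pair $(G,T)$ is given by a cocycle $(a_\sigma)$ of $\Gal(L_0/F)$ with values in $N(L_0)$.

Write $a_\sigma=d_\sigma w_\sigma$, with $d_\sigma\in D(L_0)$ and $w_\sigma\in N(\Z)$. The $2$-cocycle $w_\sigma w_\tau w_{\sigma\tau}^{-1}$ takes values in $D(\Z)$, which is killed by $2$. If $n$ is odd, we may choose the $w_\sigma$ so that it is trivial. In either case it is killed by $n$. Hence $(d_\sigma^n)$ is a $1$-cocycle for the action $\sigma\cdot d=w_\sigma\sigma(d)w_\sigma^{-1}$. Its class is killed by $n$, so $d_\sigma^{n^2}=b\,(\sigma\cdot b)^{-1}$ for some $b\in D(L_0)$.

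Choose $b'\in D(F^\sep)$ with $(b')^{n^2}=b$, and let $L$ be the Galois closure of $L_0(\mu_{n^2},b')$ over $F$. Then $G$ is also given by the cocycle
$$a'_\sigma=(b')^{-1}a_\sigma\,\sigma(b')=\bigl((b')^{-1}d_\sigma\,(\sigma\cdot b')\bigr)\,w_\sigma$$
of $\Gal(L/F)$. The factor in parentheses is killed by $n^2$, so $a'_\sigma\in N(R[\mu_{n^2}])$.

The degree $[L:F(\mu_{n^2})]$ is prime to $p$, and $R[\mu_{n^2}]$ is unramified over $R$. So $L$ is tame on any normal crossings model on which its branch locus and $X$ together have strict normal crossings. The required equivariant group is $G_0\times\YY$, with the action twisted by $(a'_\sigma)$.
\end{proof}

\begin{cor}\label{tamecor}
Let $G$ be as in Proposition~\ref{exist}, or let $p=0$ and let $G$ be any connected linear algebraic group over $F$. Then there is a normal crossings model $\XX$ such that $\Sha_\PP(F,G)=\Sha(F,G)=\Sha_\XX(F,G)$ for every $\PP$.
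\end{cor}

\begin{proof}
The first case follows from Theorem~\ref{tame} and Proposition~\ref{exist}. In characteristic zero, a $G$-torsor is trivial if and only if its quotient by the unipotent radical of $G$ is trivial. So the second case reduces to the first.
\end{proof}

The assumption in \cite{GP} is that $p$ does not divide the order of the Weyl group, and that $G$ becomes an inner form over a Galois extension of degree prime to $p$. Under that assumption every maximal torus satisfies the hypothesis of Proposition~\ref{exist}.

%==============================================
\section{The case of $F$-tori}
%==============================================

We now allow arbitrary ramification. Together with (P5), the following gives the first theorem of the introduction.

\begin{theorem}\label{alltori}
Let $T$ be any $F$-torus. There are a normal crossings model $\XX$ and a set $\PP$ such that $\Sha(F,T)/\Sha_\PP(F,T)$ is trivial if $p=0$, and is killed by a power of $p$ if $p>0$.
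\end{theorem}

\begin{proof}
Let $L/F$ be a finite Galois extension that splits $T$. Its degree kills $H^1(F,T)$. For each prime $\ell\ne p$ dividing this degree, let $F^\ell$ be the fixed field of a Sylow $\ell$-subgroup of $\Gal(L/F)$. Corollary~\ref{tamecor} gives a model $\XX_\ell$ of $F^\ell$ and sets $\PP_\ell,\UU_\ell$ with $\Sha(F^\ell,T)=\Sha_{\PP_\ell}(F^\ell,T)$.

Take a normal model $\XX_0$ of $F$, and let $\mathscr W_\ell$ be the closure of the graph of $\XX_\ell\dashrightarrow\XX_0$. After a blow-up of $\XX_0$ centered in the closed fiber, the strict transform of $\mathscr W_\ell$ is flat, hence finite, over the base \cite[I, Th\'eor\`eme~5.2.2]{RG}. Let $\XX$ be a normal crossings model dominating these blow-ups for all $\ell$. Its normalization $\XX'_\ell$ in $F^\ell$ then maps to $\XX_\ell$.

Choose $\PP$ so large that, for each $\ell$ and each $\zeta\in\PP\cup\UU$, every connected component $\zeta'$ of the preimage of $\zeta$ in $\XX'_\ell$ is a patch that maps into a single member of $\PP_\ell\cup\UU_\ell$. Since $\XX'_\ell\to\XX$ is finite, $F^\ell\otimes_FF_\zeta=\prod_{\zeta'}F^\ell_{\zeta'}$.

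Let $\xi\in\Sha(F,T)$ have order a power of $\ell$. Its restriction to $F^\ell$ lies in $\Sha_{\PP_\ell}(F^\ell,T)$. By Lemma~\ref{funct}(b), it is trivial over $F^\ell\otimes_FF_\zeta$ for each $\zeta\in\PP\cup\UU$. As $[F^\ell:F]$ is prime to $\ell$, corestriction shows that $\xi$ is trivial over $F_\zeta$. So $\xi\in\Sha_\PP(F,T)$.
\end{proof}

This removes the good reduction hypothesis from \cite[Theorem~4.5]{tori}.

\begin{cor}
Let $k$ be finitely generated over $\mathbb Q$, or a local field of characteristic zero. Then $\Sha(F,T)$ is finite for every $F$-torus $T$.
\end{cor}

\begin{proof}
For such $k$, the group $\Sha_\PP(F,T)$ is finite by \cite[Theorem~3.2]{tori}. Apply Theorem~\ref{alltori}.
\end{proof}

%==============================================
\section{The case of $K$-tori}
%==============================================

For constant tori on semistable curves, we can also treat the $p$-primary part.

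\begin{theorem}\label{Ktori}
Suppose that $k$ is perfect, and let $\XX$ be a normal crossings model of $F$ whose closed fiber is reduced. Let $T$ be any $K$-torus. Then $\Sha_\PP(F,T)=\Sha(F,T)=\Sha_\XX(F,T)$ for every $\PP$.
\end{theorem}

\begin{proof}
We again use Lemma~\ref{criterion}. Let $P$ be a closed point with residue field $\kappa$. Let $R_1/R$ be the unramified extension with residue field $\kappa$, and put $K_1=\Frac R_1$. Then $\wh R_P$ is $R_1[[x]]$ or $R_1[[x,y]]/(xy-t)$.

\smallskip
{\em Condition} (i). Let $K'/K_1$ be a finite Galois extension splitting $T$, with group $\Gamma$, valuation ring $R'$, uniformizer $\varpi$ and ramification index $e$. Let $\Lambda$ be the cocharacter lattice of $T$, and put $B=\wh R_P\otimes_{R_1}R'$.

In the smooth case, $B[1/t]$ is a principal ideal domain with unit group $K'^\times\times(1+xR'[[x]])$. In the nodal case, the class group of $B$ is cyclic of order $e$, generated by $(x,\varpi)$. So $B[1/t]$ is again a principal ideal domain, and its unit group is generated by $B^\times$, $\varpi$ and $x$. From $B=R'\oplus xR'[[x]]\oplus yR'[[y]]$ we obtain, by successive approximation,
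$$B[1/t]^\times=K'^\times\cdot x^\Z\cdot(1+xR'[[x]])\cdot(1+yR'[[y]]).$$

Consider the branch $(U,P)$ on which $x$ is a unit. The valuation ring of $F_{U,P}\otimes_{K_1}K'$ is the $\varpi$-adic completion of $R'[[x]][1/x]$. Weierstrass factorization gives a $\Gamma$-equivariant decomposition
$$(F_{U,P}\otimes_{K_1}K')^\times=K'^\times\times x^\Z\times(1+xR'[[x]])\times(1+\varpi x^{-1}R'\langle x^{-1}\rangle),$$
where the angle brackets denote restricted power series. In the nodal case $y=t/x$, so $1+yR'[[y]]$ lies in the last factor. There is a symmetric decomposition on the other branch, in which $1+yR'[[y]]$ is a direct factor. In both cases, then, the map $B[1/t]^\times\to\prod(F_{U,P}\otimes_{K_1}K')^\times$, with the product over the branches at $P$, has an equivariant retraction.

A torsor as in (i) extends over the Dedekind ring $\wh R_P[1/t]$, and the extension becomes trivial over $B[1/t]$. So its class comes from $H^1(\Gamma,\Lambda\otimes B[1/t]^\times)$. It vanishes on the branches, and the retraction shows that it is trivial.

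\smallskip
{\em Condition} (ii). Here $\wh R_P=R_1[[x]]$. Let $\TT$ be the N\'eron model of $T$ over $R$, which is locally of finite type. Its identity component $\TT^0$ is smooth and affine. The ring $\wh R_{V,P}$ has uniformizer $t$, and its residue field $\kappa((x))$ is separable over $k$. Hence $T(F_{V,P})=\TT(\wh R_{V,P})$ \cite[10.1, Propositions~3 and~6]{BLR}. Since $k$ is perfect, $\TT^0_k=T_0\times W$, with $T_0$ a torus and $W$ split unipotent.

Let $g\in\TT(\wh R_{V,P})$. We modify $g$ by elements of $T(F_V)T(F_P)$. Its reduction lies in a component of $\TT_\kappa$, which is a $\TT^0_\kappa$-torsor with a $\kappa((x))$-point. That component has a $\kappa$-point, because $H^1(\kappa,W)=0$ and $H^1(\kappa,T_0)\to H^1(\kappa((x)),T_0)$ is injective. Lifting this point to $R_1$, we may assume that $g\in\TT^0(\wh R_{V,P})$.

Each element of $T_0(\kappa((x)))$ lies in $\lambda(x)T_0(\kappa[[x]])$ for some cocharacter $\lambda$ defined over $\kappa$. This cocharacter lifts to $\TT^0_{R_1}$ \cite[XI, \S4]{SGA3}, and then $\lambda(x)\in T(F_P)$. Also $W(\kappa((x)))=W(k[V])\,W(\kappa[[x]])$, by d\'evissage from $k[V]+\kappa[[x]]=\kappa((x))$. Points of $\TT^0$ over $k[V]$ and $\kappa[[x]]$ lift to $\wh R_V$ and $\wh R_P$. So we may assume that $g\equiv1\bmod t$. Lemma~\ref{congruence}, with $L=F$ and $H=\TT^0_\XX$, completes the proof.
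\end{proof}

%==============================================
\section{Examples}
%==============================================

In this section $p>0$. We construct tori for which no finite system of patches computes $\Sha(F,T)$. The mechanism is related to Oesterl\'e's example of a unipotent group over a function field that has a nontrivial group of components at infinitely many places (see \cite[10.1]{BLR}).

\subsection{A wildly ramified multinorm torus}\label{construction}

If $K$ has characteristic zero, assume that it contains the $p^2$-th roots of unity. Let $v$ be the valuation of $F$ given by a component $Y$ of the closed fiber of a normal crossings model, and let $\pi\in F$ be a uniformizer for $v$. Let $a\in F$ be a unit at $v$ whose residue $\bar a$ is not a $p$-th power. Let $\phi:Y'\to Y$ be the normalization of $Y$ in $k(Y)(\bar a^{1/p})$.

We define three monic polynomials of degree $p$. If $K$ has characteristic $p$, put
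$$h=z^p-z,\qquad f_2=z^p-\pi^{2(p-1)}z-a,\qquad f_3=f_2-\pi^{2p-1}.$$
If $K$ has characteristic zero, let $1+\delta$ be a primitive $p$-th root of unity, so that $v(\delta)\ge2$, and put
$$h=\frac{(1+\delta z)^p-1}{\delta^p},\qquad f_2=z^p-a,\qquad f_3=z^p-a\Bigl(1+\frac{\delta^p}{\pi}\Bigr).$$
In both cases $h$ lies in $R[z]$, its constant term is $0$, and its linear coefficient is a unit. Moreover $f_2\equiv z^p-a\bmod\pi$ and $f_2\equiv f_3\bmod\pi^3$.

Let $L_1=F(\eta)$, where $h(\eta)=1/\pi$, and let $L_i=F[z]/(f_i)$ for $i=2,3$. At $v$, the field $L_1$ is totally ramified, while $L_2$ has uniformizer $\pi$ and residue field $k(Y')$. By Artin-Schreier theory or Kummer theory, $L_1,L_2,L_3$ are distinct subfields of degree $p$ in a Galois extension with group $(\Z/p)^2$. Write $N_i$ for the norm of $L_i/F$, and let $T$ be the torus
$$N_1(z_1)\,N_2(z_2)\,N_3(z_3)=1 .$$

\begin{prop}\label{wild}
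Assume that $\Pic(Y')/\phi^*\Pic(Y)$ is infinite.
\begin{enumerate}
\item On any normal crossings model where $v$ defines a component $Y$, and for any open patch $U\subset Y$, the map $\Sha(F,T)\to H^1(F_U,T)$ is nonzero.
\item Let $F$ be a finite separable extension of a semi-global field $F_0$, and put $T_0=R_{F/F_0}T$. Then $\Sha(F_0,T_0)\ne\Sha_\PP(F_0,T_0)$ for every normal crossings model of $F_0$ and every $\PP$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We are free to shrink $U$. So assume that $\pi$ generates the ideal of $U$ in $R_U$, and that $a\in R_U^\times$. The discriminants of $f_2$ and $f_3$ are then units in $\wh R_U[1/\pi]$. Hence $L_2$, $L_3$ and $L_1\subset L_2L_3$ are unramified over that ring. Put $U'=\phi^{-1}(U)$.

For a closed point $P\in U$, write $V=U\smallsetminus\{P\}$ and $\phi^*P=e_PP'$, where $e_P\in\{1,p\}$. The algebra $L_2\otimes_FF_{V,P}$ is a complete discretely valued field with uniformizer $\pi$, and its residue field is the completion of $k(Y')$ at $P'$. For a nonzero element $b$ of this field, let $\bar b$ be the residue of $b\pi^{-v(b)}$. Define a homomorphism
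$$o_P:T(F_{V,P})\to\Z/e_P,\qquad (z_1,z_2,z_3)\mapsto\ord_{P'}(\bar z_2).$$

{\em The map $o_P$ is onto.} Choose a unit $z_2\in\wh R_{V,P}[z]/(f_2)$ with $\ord_{P'}(\bar z_2)=1$. Since $f_2\equiv f_3\bmod\pi^3$, there is a unit $z_3\in\wh R_{V,P}[z]/(f_3)$ with $N_2(z_2)N_3(z_3)\equiv1\bmod\pi^3$. The element $1/\eta$ is integral at $v$, and its trace is $\pi$ times the linear coefficient of $h$. Hensel's lemma, applied to the polynomial $s\mapsto N_1(1+s/\eta)$, shows that every element of $1+\pi^3\wh R_{V,P}$ is a value of $N_1$. This provides $z_1$.

\smallskip
{\em The map $o_P$ vanishes on $T(F_P)$.} We may assume that $e_P=p$. Let $(z_1,z_2,z_3)\in T(F_P)$, and put $b=N_2(z_2)$. Then $\ord_{P'}(\bar z_2)=\ord_P(\bar b)$. Since $\wh R_P$ is factorial,
$$\ord_P(\bar b)=\sum_{\mathfrak q\ne(\pi)}\ord_{\mathfrak q}(b)\cdot\operatorname{length}\bigl(\wh R_P/(\mathfrak q,\pi)\bigr),$$
where $\mathfrak q$ runs over the height one primes. We show that $p$ divides each term.

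Suppose that $p\nmid\ord_{\mathfrak q}(b)$. Then $p\nmid\ord_{\mathfrak q}(N_j(z_j))$ for some $j\in\{1,3\}$. The extensions $L_2$ and $L_j$ are cyclic of degree $p$ and unramified at $\mathfrak q$, so both must split at $\mathfrak q$. Therefore $L_1\subset L_2L_j$ splits at $\mathfrak q$. So the equation $h(z)=1/\pi$ has a solution in the complete discretely valued field $\Frac(\wh R_P/\mathfrak q)$. In this field $\pi$ has positive valuation, and the equation forces that valuation to be divisible by $p$. The length of $\wh R_P/(\mathfrak q,\pi)$ is a multiple of that valuation, which proves the assertion.

\smallskip
The group $\Pic(U')/\phi^*\Pic(U)$ is the quotient of the infinite $\F_p$-vector space $\Pic(Y')/\phi^*\Pic(Y)$ by the classes of finitely many points. So there is a point $P\in U$ such that $P'$ has nonzero class in it. Choose $g\in T(F_{V,P})$ with $o_P(g)=1$.

We claim that $g\notin T(F_V)T(F_P)$. Otherwise some $(z_1,z_2,z_3)\in T(F_V)$ has $o_P=1$. For each closed point $P_1\in V$ we have $F_V\subset F_{P_1}$, so $o_{P_1}$ vanishes on this element. The divisor on $U'$ of the function $\bar z_2\in k(Y')^\times$ is then congruent to $P'$ modulo $\phi^*\operatorname{Div}(U)$. This contradicts the choice of $P$.

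Now take $\PP$ with $V\in\UU$. By (P2) there is a torsor in $\Sha_\PP(F,T)\subseteq\Sha(F,T)$ with points over $F_V$ and $F_P$ that differ by $g$. If it had a point over $F_U$, then $g$ would lie in $T(F_V)T(F_P)$. So it is nontrivial over $F_U$.

\smallskip
(b) Shapiro's lemma identifies $H^1(F_0,T_0)$ with $H^1(F,T)$, and $\Sha(F_0,T_0)$ with $\Sha(F,T)$. Let $\XX_0$ be a normal crossings model of $F_0$, with sets $\PP$ and $\UU$. Choose a normal crossings model of $F$ that maps to $\XX_0$ and on which $v$ defines a component $Y$. A small enough open patch $U\subset Y$ maps into a single $\zeta\in\PP\cup\UU$. Lemma~\ref{funct}(b) gives an $F$-algebra map $F\otimes_{F_0}(F_0)_\zeta\to F_U$. So every class in $\Sha_\PP(F_0,T_0)$ is trivial in $H^1(F_U,T)$, and (b) follows from (a).
\end{proof}

By (a) and (P3), the group $\Sha(F,T)$ is infinite in this situation.

\subsection{Failure of the double coset formula}

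\begin{theorem}\label{failure}
Suppose that $[k:k^p]$ is finite, and that $\Pic(C)/p$ is infinite for some smooth projective geometrically connected curve $C$ over $k$. Then over every semi-global field $F_0$ over $K$ there is a torus $T_0$ such that $\Sha(F_0,T_0)\ne\Sha_\PP(F_0,T_0)$ for every normal crossings model and every $\PP$.
\end{theorem}

\begin{proof}
If $K$ has characteristic zero, first adjoin the $p^2$-th roots of unity to $F_0$. Take a component of the closed fiber of a normal crossings model of the resulting field. Let $Y_0$ be a regular integral projective curve over $k$ that is a finite cover both of this component and of $C$.

We claim that $\Pic(Y_0)/p$ is infinite. Let $d$ be the degree of $Y_0\to C$. Put $A=\Pic(C)$, and let $B\subseteq A$ be the image of $\Pic(Y_0)$ under the norm. Then $pdB\subseteq pdA\subseteq dA\subseteq B$. If $\Pic(Y_0)/p$ were finite, the $p$-primary part of $B/pdB$ would be finite, and hence so would $dA/pdA$. But multiplication by $d$ has finite kernel on $A$. So $A/pA$ would be finite, contrary to the hypothesis.

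Since $[k:k^p]$ is finite, $k(Y_0)^{1/p}/k(Y_0)$ is a finite tower of purely inseparable extensions of degree $p$. Let $Y_r\to\dots\to Y_0$ be the corresponding regular projective curves. The composite is the Frobenius map, so its pullback on Picard groups is identified with multiplication by $p$ on $\Pic(Y_0)$. Hence $\Pic(Y_i)\to\Pic(Y_{i+1})$ has infinite cokernel for some $i$.

Any finite extension of the residue field of a discrete valuation is induced by a finite separable field extension: write it as a tower of simple extensions, and lift each minimal polynomial to a separable monic polynomial. So there is a finite separable extension $F/F_0$, containing the required roots of unity, with a discrete valuation $v$ over that of $K$ whose residue field is $k(Y_i)$. This residue field is transcendental over $k$, so $v$ is given by a component of the closed fiber of some normal crossings model of $F$. Choose $a$ with $k(Y_{i+1})=k(Y_i)(\bar a^{1/p})$, and apply Proposition~\ref{wild}(b).
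\end{proof}

\begin{example}\label{constant}
Let $k=\F_p((s))$, and let $C$ be the Tate curve with $C(k)=k^\times/s^\Z$. Then $\Pic(C)/p$ is infinite, so Theorem~\ref{failure} applies.

One can even find a constant counterexample. Let $K$ have residue field $k$, and contain the $p^2$-th roots of unity if its characteristic is zero. Let $\XX$ be an elliptic curve over $R$ lifting $C$, with function field $F$. In Section~\ref{construction}, take $\pi=t$, and let $a\in R$ lift $s$. Then $T$ is defined over $K$. Here $Y'=C_{k'}$ with $k'=k(s^{1/p})$, and $\Pic(Y')/\phi^*\Pic(Y)\simeq k'^\times/k^\times$ is infinite. By Proposition~\ref{wild}(b) with $F_0=F$, the double coset formula fails for $T$ on every normal crossings model. So Theorem~\ref{Ktori} needs the hypothesis that $k$ is perfect, even for smooth $\XX$.
\end{example}

\begin{example}
Let $C$ be an ordinary elliptic curve over $\F_p$, with Frobenius endomorphism $\varphi$. Let $k$ be the perfect closure of the union of the function fields $\F_p(C^n)$. Since $C(\F_p(C^n))=C(\F_p)\oplus\End(C)^n$, we have
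$$C(k)/C(\F_p)\simeq\bigoplus_{n\ge1}\End(C)[\varphi^{-1}].$$
Each summand maps onto $\F_p$, through its action on $C(\overline{\F}_p)[p]\simeq\Z/p$. So $\Pic(C_k)/p$ is infinite, and Theorem~\ref{failure} applies to the perfect field $k$. Thus Theorem~\ref{Ktori} does not extend from $K$-tori to $F$-tori.
\end{example}

\end{document}
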